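\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
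\renewcommand{\labelenumi}{(\roman{enumi})}

\title[An obstruction to Macaulay's theorem]{An obstruction to Macaulay's theorem with application to toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macaulay's theorem describes the Hilbert functions of ideals in a polynomial ring by inequalities between consecutive values and realizes them by lex ideals. We show that if such inequalities describe the Hilbert functions on a projective variety, then every power of the hyperplane class is a non-negative combination of subvarieties of least degree. We use this to settle the problem of when Macaulay's theorem holds over a toric ring for all Segre--Veronese varieties and all smooth toric varieties of Picard number two. It holds exactly for $\P^n$, the Segre varieties $(\P^1)^n$, the scrolls $S(1,b)$, and their Veronese re-embeddings.
\end{abstract}

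\maketitle

\section{Introduction}

In 1927 Macaulay \cite{mac} determined the Hilbert functions of homogeneous ideals in a polynomial ring. His answer has two parts. Every Hilbert function is attained by a lex ideal, and a sequence is a Hilbert function if and only if each value is bounded in a prescribed way by the previous one. Lex ideals were later shown to have the largest Betti numbers for their Hilbert function \cite{big,hul,par}.

Mermin and Peeva \cite{mp} asked over which quotients of a polynomial ring Macaulay's theorem remains true; see \cite{kuz} for a recent account. Gasharov, Horwitz and Peeva \cite{ghp} took up this problem for projective toric rings and proved the theorem for rational normal curves. It is also known for Veronese rings \cite{gmp}, for some further monomial curves \cite{che}, and, by Murai \cite{mur}, for the Segre embedding of $\P^1\times\dots\times\P^1$. Caviglia and Kummini \cite{ck} posed a more flexible question, in which lex ideals are replaced by any order preserving choice of one ideal for each Hilbert function. To our knowledge neither question has been decided for general Segre--Veronese varieties or rational normal scrolls.

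To show that the theorem fails over a ring, one has to exclude every order of the variables. We exclude more, namely the numerical part of the theorem. Say that a standard graded algebra has the \emph{growth property} if its Hilbert functions are characterized by conditions on pairs of consecutive values. This property turns out to constrain algebraic cycles.

\begin{thm*}[Theorem \ref{thm:obstruction}]
Let $X\subseteq\P^N$ be a variety of dimension $n$ whose coordinate ring has the growth property, and let $H$ be the hyperplane class. For $0\le j\le n$ let $\delta_j$ be the least degree of a $j$-dimensional subvariety of $X$. Then $H^{n-j}\cap[X]$ is a non-negative combination of classes of $j$-dimensional subvarieties of degree $\delta_j$.
\end{thm*}

For the two classical families of toric varieties this necessary condition is also sufficient.

\begin{thm*}[Theorem \ref{thm:classification}]
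Let $X$ be a product of projective spaces or a smooth projective toric variety of Picard number two, embedded by a complete linear system. Macaulay's theorem holds over its coordinate ring, for some order of the variables, if and only if $X$ is a Veronese re-embedding of $\P^n$, of the Segre variety $(\P^1)^n$, or of a surface scroll $S(1,b)$. In all other cases the growth property fails.
\end{thm*}

Sufficiency for the first two families comes from \cite{mac,gmp,mur}. We prove it for the scrolls, together with the maximality of the Betti numbers of lex ideals and a persistence theorem. We do not classify toric rings outside these families. However, on any smooth projective toric variety the obstruction leaves only finitely many polarizations up to multiples. It also rules out all Grassmannians other than projective spaces and the Klein quadric.

The paper is organized as follows. Section \ref{sec:prelim} fixes the definitions and states the results we use. In Section \ref{sec:nested} we derive from the growth property a single chain of subschemes that realizes every Hilbert polynomial. In Section \ref{sec:least} we cut this chain into layers, show that each layer is a subvariety of least degree, and prove the obstruction. Section \ref{sec:scrolls} treats the scrolls by degenerating to Borel-fixed subspaces. The applications are collected in Section \ref{sec:app}.

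\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Varieties are integral and ideals are homogeneous. Let $S=\C[x_0,\dots,x_N]$ and let $R$ be a graded quotient of $S$. The Hilbert function of an ideal $I\subseteq R$ is $d\mapsto\dim (R/I)_d$.

\begin{dfn}
A \emph{lex segment} of $R_d$ is the image of a lex segment of $S_d$. A \emph{lex ideal} is an ideal whose components are lex segments. \emph{Macaulay's theorem holds over $R$} if every ideal has the Hilbert function of a lex ideal. If $R$ is a toric ring, the variables are its monomial generators, taken in an order of our choice.
\end{dfn}

The lex segments of $R_d$ form a complete flag. Consider the following conditions on a choice of complete flags in all the spaces $R_d$.
\begin{itemize}
\item[(a)] If $L$ belongs to the flag in $R_d$, then $R_1L$ belongs to the flag in $R_{d+1}$.
\item[(b)] For such $L$ and any $U\subseteq R_d$ with $\dim U=\dim L$ we have $\dim R_1U\ge\dim R_1L$.
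\end{itemize}
Lex segments satisfy (a) because they do so in $S$. Hence Macaulay's theorem holds if and only if they satisfy (b). The existence of some flags with (a) and (b) is equivalent to the existence of an \emph{embedding of Hilbert functions} in the sense of Caviglia and Kummini \cite[Proposition 2.4]{ck}.

\begin{dfn}
The ring $R$ has the \emph{growth property} if a sequence $(h_d)_{d\ge0}$ is the Hilbert function of an ideal whenever, for each $d$, some ideal has the values $h_d,h_{d+1}$ in degrees $d,d+1$.
\end{dfn}

Equivalently, there are functions $F_d$ such that the Hilbert functions are exactly the sequences of integers with $0\le h_d\le\dim R_d$ and $h_{d+1}\le F_d(h_d)$.

\begin{lem}\label{lem:implications}
If there are flags with \textup{(a)} and \textup{(b)}, then $R$ has the growth property.
\end{lem}
\begin{proof}
Let $L_d$ be the member of the flag of codimension $h_d$, and let $I$ have the values $h_d,h_{d+1}$. Then $\dim R_1L_d\le\dim R_1I_d\le\dim L_{d+1}$ by (b), so $R_1L_d\subseteq L_{d+1}$ by (a). Thus $\bigoplus_d L_d$ is an ideal.
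\end{proof}

Let $R$ be toric. The \emph{word} of a monomial $m\in R_d$ is the lexicographically first sequence of $d$ variables with product $m$. If we order monomials by their words, the lex segments are the spans of the initial segments. For embeddings of Hilbert functions, the second statement below is a remark of Conca \cite[Section 2]{ck}.

\begin{lem}\label{lem:veronese}
Order the variables of the Veronese subring $R^{(e)}$ by their words in $R$. Then $R^{(e)}_d=R_{ed}$ has the same lex segments in both rings. If Macaulay's theorem holds over $R$, it holds over $R^{(e)}$.
\end{lem}
\begin{proof}
Concatenating words embeds the sequences of $d$ variables of $R^{(e)}$ into the sequences of $ed$ variables of $R$, preserving order and products. The word of $m\in R_{ed}$ lies in the image. Indeed, each of its blocks of length $e$ is the word of its own product, as otherwise we could replace the block by an earlier one. So the two orders agree. Condition (b) for $R^{(e)}$ follows by applying (a) and (b) for $R$ a total of $e$ times.
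\end{proof}

We need two classical results.

\begin{thm}[Gotzmann \cite{got}]\label{thm:gotzmann}
For every Hilbert polynomial $p$ of a subscheme of $\P^N$ there is an integer $r(p)$ with the following property. If $d\ge r(p)$ and an ideal $J\subseteq S$ has the values $p(d),p(d+1)$ in degrees $d,d+1$, then $J_d$ defines a subscheme with Hilbert polynomial $p$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.3.7]{hl}}]\label{thm:bounded}
The semistable sheaves on a projective scheme with a fixed Hilbert polynomial form a bounded family. In particular, let $Y$ be a projective variety and fix a polynomial. Then there is an $m$ such that $\cG(m)$ is globally generated for every torsion-free sheaf $\cG$ of rank one on $Y$ with this Hilbert polynomial.
\end{thm}

The mechanism of the next two sections is already visible in a small case.

\begin{example}
Let $X=\P^1\times\P^2\subseteq\P^5$ and $h=(1,4,9,10,15,0,\dots)$. The values $1,4,9$ are those of a quadric surface $\P^1\times\P^1\subseteq X$, and $10,15$ are those of a plane. Adding cubics to the ideal of the quadric realizes the pair $9,10$. So every pair of consecutive values occurs.

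Suppose that $I$ has Hilbert function $h$. Then $I_2$ defines a quadric surface $Q\subseteq X$ inside a $\P^3$, and $I_3$ defines a plane contained in $Q$ by Gotzmann's theorem. A divisor of degree two on $X$ has class $(0,1)$ or $(2,0)$. In the first case it is a smooth quadric, and in the second it spans $\P^5$. Hence there is no such $I$.
\end{example}

\section{Nested subschemes}\label{sec:nested}

In this section and the next, $X\subseteq\P^N$ is a variety of dimension $n$ whose coordinate ring $R=S/I_X$ has the growth property. Let $\cP$ be the set of Hilbert polynomials of closed subschemes of $X$. We order it by $p<q$ if $p(d)<q(d)$ for large $d$. Its least element is $0$ and its largest element is the Hilbert polynomial $p_X$ of $X$.

\begin{lem}\label{lem:finite_chain}
For $p_1>\dots>p_r$ in $\cP$ there are subschemes $X\supseteq Z_1\supseteq\dots\supseteq Z_r$ with these Hilbert polynomials.
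\end{lem}
\begin{proof}
Choose subschemes $Y_i\subseteq X$ with Hilbert polynomials $p_i$. Choose $D\ge\max_i r(p_i)$ such that $I_X$ is generated in degrees at most $D$, and such that in all degrees $d\ge D$ the Hilbert function of $Y_i$ equals $p_i(d)$ and $p_1(d)\ge\dots\ge p_r(d)$. Put $d_i=D+2i$ and
\[
h_d=\begin{cases}\dim R_d & \text{if } d<d_1,\\ p_i(d) & \text{if } d\in\{d_i,d_i+1\},\\ 0&\text{if } d>d_r+1.\end{cases}
\]
The pair of values in degrees $d_i,d_i+1$ is realized by $Y_i$. The pair in degrees $d_i-1,d_i$ is realized by adding forms of degree $d_i$ to the ideal of $Y_{i-1}$, or to the zero ideal if $i=1$. The remaining pairs are clearly realized.

So $h$ is the Hilbert function of an ideal of $R$. Let $J\subseteq S$ be its preimage and let $Z_i$ be defined by $J_{d_i}$. These schemes are nested, they lie in $X$ by the choice of $D$, and they have the Hilbert polynomials $p_i$ by Theorem \ref{thm:gotzmann}.
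\end{proof}

\begin{prop}\label{prop:chain}
There are closed subschemes $Z_p\subseteq X$ for $p\in\cP$ such that $Z_p$ has Hilbert polynomial $p$ and $Z_p\subseteq Z_q$ whenever $p\le q$. In particular $\cP$ is well ordered.
\end{prop}
\begin{proof}
The set $\cP$ is countable. Enumerate it, and let $T_r$ be the set of nested families indexed by the first $r$ polynomials in the enumeration. This is a closed subset of a product of Hilbert schemes, and it is non-empty by Lemma \ref{lem:finite_chain}. The images of the $T_s$, $s\ge r$, in $T_r$ form a decreasing sequence of non-empty closed sets. They therefore stabilize to a non-empty set $T_r'$. The maps $T'_{r+1}\to T'_r$ are surjective, so successive lifts give the required family. Finally, a decreasing sequence of closed subschemes of $X$ is eventually constant.
\end{proof}

\section{Subvarieties of least degree}\label{sec:least}

Fix a family as in Proposition \ref{prop:chain}, with ideal sheaves $\cI_p\subseteq\cO_X$. For $p\le q$ put
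\[
\cF_{p,q}=\cI_p/\cI_q .
\]
This sheaf has Hilbert polynomial $q-p$. For a coherent sheaf $\cF$ of dimension at most $j$ we write $[\cF]_j$ for its $j$-dimensional cycle. It is additive in exact sequences, and its degree is $j!$ times the coefficient of $d^j$ in the Hilbert polynomial. Let $\delta_j$ be the least degree of a $j$-dimensional subvariety of $X$.

\begin{lem}\label{lem:layer}
Let $p<p_X$ and $0\le j\le n$. There is a least $q\in\cP$ with $q>p$ and $\deg(q-p)\ge j$. For this $q$, the sheaf $\cF_{p,q}$ is a torsion-free sheaf of rank one on a subvariety $Y$ of dimension $j$ and degree $\delta_j$.
\end{lem}
\begin{proof}
Let $W\subseteq X$ be a subvariety of dimension $j$ and degree $\delta_j$. Since $X$ is integral and $\cI_p\ne0$, the stalk of $\cI_p$ at the generic point of $W$ is non-zero. By Nakayama's lemma it surjects onto the residue field $\C(W)$. This gives a map from $\cI_p$ to the constant sheaf $\C(W)$ on $W$, whose image is torsion-free of rank one on $W$. Its kernel is the ideal sheaf of a subscheme whose Hilbert polynomial $q'$ satisfies
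\[
q'(d)-p(d)=\delta_j\,d^j/j!+\text{lower terms}.
\]
As $\cP$ is well ordered, $q$ exists, and $q\le q'$. So $\cF=\cF_{p,q}$ has dimension $j$ and $[\cF]_j$ has degree at most $\delta_j$. Hence $[\cF]_j$ is a single subvariety $Y$ of degree $\delta_j$, taken with multiplicity one.

A non-zero subsheaf $\cF'\subseteq\cF$ corresponds to a subscheme $Z$ with $Z_p\subseteq Z\subsetneq Z_q$, and the Hilbert polynomial of $Z$ is smaller than $q$. By the minimality of $q$, the quotient $\cF/\cF'$ has dimension less than $j$. So $\cF'$ has dimension $j$, which shows that $\cF$ is pure. The subsheaf $\cI_Y\cF$ vanishes at the generic point of $Y$ and is therefore zero. The claim follows.
\end{proof}

\begin{dfn}
A \emph{$j$-layer} is a subvariety $Y$ that arises in Lemma \ref{lem:layer} for some $p$. We let $\Lambda_j\subseteq H_{2j}(X,\R)$ be the convex cone generated by the classes of the $j$-layers.
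\end{dfn}

Effective cycles of given dimension and degree are parametrized by a Chow variety, so they have only finitely many homology classes. In particular $\Lambda_j$ is finitely generated, and hence closed.

\begin{lem}\label{lem:sum_of_layers}
If $p<r$ in $\cP$ and $\deg(r-p)=j$, then $[\cF_{p,r}]_j$ is a sum of $j$-layers.
\end{lem}
\begin{proof}
Take $q$ as in Lemma \ref{lem:layer}. Then $q\le r$ and $[\cF_{p,r}]_j=Y+[\cF_{q,r}]_j$. The last cycle is either zero or of the same form with smaller degree, and we conclude by induction.
\end{proof}

The next proposition is the main step. Multiplication by a form cuts a layer along a hypersurface section. The chain contains a subscheme with the same Hilbert polynomial as this cut, and boundedness shows that the two cycles are nearly homologous.

\begin{prop}\label{prop:key}
Let $Y$ be a $j$-layer with $j\ge1$. Then $H\cap[Y]\in\Lambda_{j-1}$.
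\end{prop}
\begin{proof}
Let $\cF=\cF_{p,q}$ be the corresponding sheaf on $Y$, and let $\chi=q-p$. For $t\ge1$ choose a form $f$ of degree $t$ that does not vanish on $Y$. Multiplication by $f$ embeds $\cF(-t)$ in $\cF$. The preimage of this subsheaf in $\cI_p$ defines a subscheme with Hilbert polynomial
\[
r_t(d)=q(d)-\chi(d-t).
\]
Thus $r_t\in\cP$, $p<r_t<q$ and $\deg(r_t-p)=j-1$. By Lemma \ref{lem:sum_of_layers}, the class of $[\cF_{p,r_t}]_{j-1}$ lies in $\Lambda_{j-1}$.

Put $\cG_t=\cF_{r_t,q}(t)$ and $\cG_0=\cF$. Since $\cF_{r_t,q}\subseteq\cF$, every $\cG_t$ is torsion-free of rank one on $Y$. Its Hilbert polynomial is $\chi$. By Theorem \ref{thm:bounded} there is an $m$, independent of $t$, for which we have exact sequences
\[
0\to\cO_Y(-m)\xrightarrow{\ s_t\ }\cG_t\to\cC_t\to0 .
\]
The sheaves $\cC_t$ have dimension at most $j-1$ and a common Hilbert polynomial. Hence the cycles $[\cC_t]_{j-1}$ have only finitely many homology classes.

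We now have two injections $\cO_Y(-m-t)\to\cF$. The first is a twist of $s_t$ followed by the inclusion $\cG_t(-t)\subseteq\cF$. The second is multiplication by $f$ followed by $s_0$. Their cokernels have the cycles
\[
[\cC_t]_{j-1}+[\cF_{p,r_t}]_{j-1}\qquad\text{and}\qquad \operatorname{div}(f|_Y)+[\cC_0]_{j-1}.
\]
The two injections differ by a rational function $\varphi$ on $Y$, and these cycles differ by $\operatorname{div}\varphi$. To see this, let $A$ be the local ring of $Y$ at a point of codimension one and let $M$ be the stalk of $\cF$. Suppose the injections are given by $\mu$ and $\mu'=\varphi\mu$ in $M$, and write $\varphi=a/a'$ with $a,a'\in A$. Computing the length of $M/Aa\mu=M/Aa'\mu'$ in two ways gives
\[
\ell(M/A\mu)+\ell(A/a)=\ell(M/A\mu')+\ell(A/a').
\]
In homology we therefore obtain
\[
t\,H\cap[Y]+[\cC_0]_{j-1}-[\cC_t]_{j-1}=[\cF_{p,r_t}]_{j-1}\in\Lambda_{j-1}.
\]
Divide by $t$, let $t$ tend to infinity, and use that $\Lambda_{j-1}$ is closed.
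\end{proof}

\begin{thm}\label{thm:obstruction}
Let $X\subseteq\P^N$ be a variety of dimension $n$ whose coordinate ring has the growth property, and let $0\le j\le n$. Then the following hold:
\begin{enumerate}
\item The degree of every $j$-dimensional subvariety of $X$ is divisible by $\delta_j$.
\item The class $H^{n-j}\cap[X]\in H_{2j}(X,\Q)$ is a non-negative rational combination of classes of $j$-dimensional subvarieties of degree $\delta_j$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), apply Lemma \ref{lem:sum_of_layers} with $p=0$ and $r$ the Hilbert polynomial of the subvariety. For (ii), note that $X$ is an $n$-layer. Proposition \ref{prop:key} gives $H\cap\Lambda_i\subseteq\Lambda_{i-1}$ for all $i\ge1$, so $H^{n-j}\cap[X]\in\Lambda_j$. The coefficients can be taken rational because all classes involved are rational.
\end{proof}

\section{The scrolls \texorpdfstring{$S(1,b)$}{S(1,b)}}\label{sec:scrolls}

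Fix $b,e\ge1$ and put $c=b-1$. For $u=(u_1,u_2)\in\N^2$ let $w(u)=cu_1+u_2$, and set
\[
T(\rho,\lambda)=\{u\in\N^2: u_1<\rho,\ w(u)<\lambda\},\qquad P_d=T(d+1,bd+1).
\]
The set $P_d$ is the $d$-fold sumset of $P_1$. In this section $R$ is the coordinate ring of the $e$-th Veronese re-embedding of $S(1,b)$. Thus $R_d$ is spanned by the monomials $t^u=t_1^{u_1}t_2^{u_2}$ with $u\in P_{ed}$.

We order $P_1$ by
\[
(0,0)\prec(0,1)\prec\dots\prec(0,b)\prec(1,0)\prec(1,1),
\]
and each $P_d$ by words. Since $(0,0)$ comes first, $P_d$ is an initial segment of $P_{d+1}$ with the same order. This gives a total order $\prec$ on $\N^2$. By Lemma \ref{lem:veronese}, its initial segments span the lex segments of $R$ for every $e$.

\begin{dfn}
Write $u\le v$ if $u_1\le v_1$ and $w(u)\le w(v)$. A finite set $A\subseteq\N^2$ is \emph{stable} if it is closed downwards for this partial order. Equivalently, it is closed under adding $(0,-1)$ and $(-1,c)$ whenever the result lies in $\N^2$. If $A$ is non-empty, with $\rho$ points on the first axis and $\lambda$ points on the second, we put $\sigma(A)=\rho+\lambda$.
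\end{dfn}

The connected solvable group $B$ of substitutions
\[
t_1\mapsto\alpha t_1+g(t_2),\qquad t_2\mapsto\alpha't_2+\alpha''\qquad(\alpha\alpha'\ne0,\ \deg g\le c)
\]
acts on $R$ by graded automorphisms. It maps $t^u$ into the span of the $t^v$ with $v\le u$. It contains the diagonal torus, and its Lie algebra contains $\partial/\partial t_2$ and $t_2^c\,\partial/\partial t_1$. Hence the $B$-fixed subspaces of $R_d$ are exactly the spans of the stable subsets of $P_{ed}$. In particular $A+P_e$ is stable if $A$ is.

\begin{lem}\label{lem:perimeter}
The initial segment $L$ of $\prec$ of size $k\ge1$ is stable. Among stable sets of size $k$ it has the least value of $\sigma$, namely
\[
\sigma_k=\min\Big\{\rho+\lambda:\ \rho,\lambda\ge1,\ \rho\lambda-c\tbinom{\rho}{2}\ge k\Big\}.
\]
\end{lem}
\begin{proof}
Let $\xi$ be $(0,-1)$ or $(-1,c)$, and suppose that $u$ and $u+\xi$ lie in $\N^2$. Then the word of $u$ has a letter $a$ with $a+\xi\in P_1$, and $a+\xi\prec a$. Replacing this letter shows $u+\xi\prec u$. So $L$ is stable.

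A stable set $A$ with $\rho$ and $\lambda$ points on the axes satisfies $\lambda>c(\rho-1)$ and $A\subseteq T(\rho,\lambda)$. Hence $|A|\le\rho\lambda-c\binom\rho2$, so $\sigma(A)\ge\sigma_k$ if $|A|=k$.

Write $s=\sigma_k$ as $s=(b+1)d+2+l$ with $d\ge0$ and $0\le l\le b$. The function $\phi(\rho)=\rho(s-\rho)-c\binom\rho2$ satisfies
\[
\phi(\rho+1)-\phi(\rho)=s-1-(b+1)\rho ,
\]
so it is maximal at $\rho=d+1$. Therefore the set
\[
T=T(d+1,bd+1+l)=\{(0,0),\dots,(0,l)\}+P_d
\]
has $\phi(d+1)\ge k$ elements. It consists of the points of $P_{d+1}$ whose word begins with one of the first $l+1$ letters, so it is an initial segment. Thus $L\subseteq T$ and $\sigma(L)\le\sigma(T)=s$.
\end{proof}

Let the \emph{type} $\tau(u)\in\{0,1,2\}$ be the number of non-zero coordinates of $u$. A non-empty stable set $A$ has one point of type $0$ and $\sigma(A)-2$ points of type $1$. For $A\subseteq P_{ed}$ let $\id A$ be the ideal generated by the corresponding monomials of $R_d$.

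\begin{lem}\label{lem:colon}
Let $u$ be a maximal element of a stable set $A\subseteq P_{ed}$ and let $A'=A\smallsetminus\{u\}$. Then $\pp_u=\id{A'}:t^u$ depends only on which coordinates of $u$ vanish, and it is generated by a stable subset of $P_e$. The dimension of $(R/\pp_u)_l$ is $\dim R_l$, $el+1$ or $1$ according as $\tau(u)$ is $0$, $1$ or $2$.
\end{lem}
\begin{proof}
We claim that for $v\in P_{el}$ we have $u+v\notin A'+P_{el}$ if and only if
\begin{equation}\label{eq:face}
(u_1=0\ \text{ or }\ v_1=el)\qquad\text{and}\qquad(u_2=0\ \text{ or }\ w(v)=bel).
\end{equation}
If $u_1>0$ and $v_1<el$, put $\xi=(-1,\min(c,v_2))$. If $u_2>0$ and $w(v)<bel$, put $\xi=(0,-1)$. In either case $u+\xi\in A'$ and $v-\xi\in P_{el}$.

Conversely, assume \eqref{eq:face} and let $u+v=u'+v'$ with $u'\in A$ and $v'\in P_{el}$. The first condition gives $u'_1\ge u_1$. If $u_2>0$, the second gives $w(u')\ge w(u)$. If $u_2=0$, then $w(u')\ge cu'_1\ge w(u)$ as well. So $u'=u$ by maximality, which proves the claim.

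The solutions of \eqref{eq:face} are the lattice points of a face of the polygon, and counting them gives the Hilbert function. The ideal $\pp_u$ is generated by the points of $P_e$ outside this face. These form the empty set, $\{v_1<e\}$, $\{w(v)<be\}$, or the union of the last two, and each of these sets is stable.
\end{proof}

Removing maximal elements one at a time, we obtain for every non-empty stable set $A$
\begin{equation}\label{eq:growth}
|A+P_{el}|=\dim R_l+|A|-1+el\,(\sigma(A)-2).
\end{equation}

The next lemma is an analogue of the Eliahou--Kervaire formula \cite{ek}. Its first step is the Koszul filtration argument of \cite{ctv}. Betti numbers are taken over $R$.

\begin{lem}\label{lem:betti}
For every stable $A\subseteq P_{ed}$ the ideal $\id A$ has a linear resolution. Its $i$-th Betti number $\beta_i(A)$ depends only on $|A|$ and $\sigma(A)$, and it is non-increasing in $\sigma(A)$. If the components of an ideal $J$ are spanned by stable sets $A_d$, then
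\[
\beta_{i,i+d}(J)=\beta_i(A_d)+\beta_{i+1}(A_{d-1})-|A_{d-1}|\,\beta_{i+1}(\C).
\]
\end{lem}
\begin{proof}
We show by induction on $i$ that $\Tor_i(\id A,\C)$ is concentrated in degree $d+i$, for all $d$ and all stable $A$. This is clear for $i=0$. The statement for $i-1$, applied to $\pp_u$, shows that $\Tor_i(R/\pp_u,\C)$ is concentrated in degree $i$. The exact sequence
\[
0\to\id{A'}\to\id A\to(R/\pp_u)(-d)\to0
\]
and induction on $|A|$ then give the statement for $i$.

The Betti numbers of a module with linear resolution are determined by its Hilbert series. So those of $R/\pp_u$ depend only on $\tau(u)$, and we denote them by $b_i(\tau(u))$. The connecting maps of the sequence above vanish for degree reasons, whence
\[
\beta_i(A)=\sum_{u\in A}b_i(\tau(u)).
\]
In particular $\beta_i$ is monotone under inclusion of stable sets. Applied to the generating sets of the ideals $\pp_u$, this gives $b_i(1)\le b_i(2)$. The first two assertions follow.

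Now add the minimal generators of $J$ by increasing degree, and within each degree in the order $\prec$. Suppose that $t^u$, of degree $d$, is added to the ideal $J'$. Then $J'_d$ is spanned by a stable set $A'$, and $u$ is maximal in the stable set $A'\cup\{u\}$. So $J':t^u=\pp_u$. By induction $\Tor_i(J',\C)$ vanishes in degrees above $i+d$, so the connecting maps vanish again. This yields
\[
\beta_{i,i+d}(J)=\beta_i(A_d)-\beta_i(A_{d-1}+P_e).
\]
Finally, for $A=A_{d-1}$ all terms of
\[
0\to\id{A+P_e}\to\id A\to\C(-d+1)^{|A|}\to0
\]
have linear resolutions; for $\C$ this holds because the maximal ideal is $\id{P_e}$. The long exact sequence gives $\beta_i(A+P_e)=|A|\,\beta_{i+1}(\C)-\beta_{i+1}(A)$.
\end{proof}

\begin{thm}\label{thm:scroll}
Put $\gamma(0)=0$ and $\gamma(k)=\dim R_1+k-1+e(\sigma_k-2)$ for $k\ge1$. Then the following hold:
\begin{enumerate}
\item Macaulay's theorem holds over $R$. There is an ideal with $\dim I_d=k_d$ for all $d$ if and only if $0\le k_d\le\dim R_d$ and $\gamma(k_d)\le k_{d+1}$ for all $d$.
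\item If $L$ is the lex ideal with the Hilbert function of $I$, then $\beta_{i,j}(I)\le\beta_{i,j}(L)$ for all $i,j$.
\item If $U\subseteq R_d$ has dimension $k$ and $\dim R_1U=\gamma(k)$, then $\dim R_lU=\gamma^{l}(k)$ for all $l\ge1$, where $\gamma^l$ is the $l$-th iterate.
\end{enumerate}
\end{thm}
\begin{proof}
(i): The subspaces $U\subseteq R_d$ of dimension $k$ with the least value of $\dim R_1U$ form a closed $B$-invariant subset $\Gamma$ of the Grassmannian. By Borel's fixed point theorem, $\Gamma$ contains the span of a stable set. By \eqref{eq:growth} and Lemma \ref{lem:perimeter}, the least value is $\gamma(k)$ and the lex segment attains it. This is condition (b).

(ii): Fix $i$ and $j$. Let $F$ be a minimal free resolution of $\C$. For an ideal $J$, the space $\Tor_i(J,\C)_j$ is a homology group of $(F\otimes J)_j$, which involves only $J_0,\dots,J_j$. Consider the tuples $(J_0,\dots,J_j)$ of subspaces with $\dim J_d=\dim I_d$, with $R_1J_d\subseteq J_{d+1}$ for $d<j$, and with $\beta_{i,j}\ge\beta_{i,j}(I)$. By semicontinuity they form a non-empty closed $B$-invariant subset of a product of Grassmannians. It contains a fixed point, and Lemmas \ref{lem:betti} and \ref{lem:perimeter} show that this point satisfies $\beta_{i,j}\le\beta_{i,j}(L)$.

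(iii): We may assume $k\ge1$. For $U\in\Gamma$ the kernels $K_U$ of $R_1\otimes U\to R_{d+1}$ form a vector bundle. The module $M_U=(R\otimes U)/RK_U$ surjects onto the ideal generated by $U$. The function $U\mapsto\dim(M_U)_{d+l}$ is upper semicontinuous and $B$-invariant, so it attains its maximum at the span of a stable set $A$. There $M_U=\id A$, because $\id A$ has a linear presentation, and $\sigma(A)=\sigma_k$. By \eqref{eq:growth} the maximum equals the value for the lex segment, which is $\gamma^l(k)$. Hence $\dim R_lU\le\gamma^l(k)$, and the reverse inequality follows from (i).
\end{proof}

\section{Application to toric rings and flag varieties}\label{sec:app}

\begin{thm}\label{thm:classification}
Let $X$ be a product of projective spaces or a smooth projective toric variety of Picard number two. Let $R$ be its coordinate ring in the embedding by a complete linear system $|H|$. The following are equivalent:
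\begin{enumerate}
\item Macaulay's theorem holds over $R$ for some order of the variables.
\item The Hilbert functions of $R$ admit an embedding in the sense of \cite{ck}.
\item $R$ has the growth property.
\item For some $e\ge1$, the variety $X$ is the $e$-th Veronese re-embedding of $\P^n$, of the Segre variety $(\P^1)^n$, or of a scroll $S(1,b)$ with $b\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
We saw (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Section \ref{sec:prelim}. Macaulay's theorem holds for $\P^n$ by \cite{mac}, for the Segre variety $(\P^1)^n$ by \cite{mur}, and for $S(1,b)$ by Theorem \ref{thm:scroll}. With Lemma \ref{lem:veronese} this gives (iv)$\Rightarrow$(i).

Assume (iii), and assume that $X$ is not a projective space. If $X=\P^{a_1}\times\dots\times\P^{a_s}$ with $s\ge2$, let $D_1,\dots,D_s$ be the pullbacks of the hyperplane classes. If $X$ has Picard number two, then by Kleinschmidt \cite{kle} it is a projective bundle
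\[
\P\big(\cO\oplus\cO(k_1)\oplus\dots\oplus\cO(k_{a_1})\big)\to\P^{a_2}\qquad(k_i\ge0).
\]
In this case let $s=2$, let $D_1$ be the tautological class, and let $D_2$ be the pullback of the hyperplane class.

In both cases the $D_i$ are base-point-free and form a basis of the Picard group, and $D_1^{a_1}\cdots D_s^{a_s}=1$. Moreover $X$ contains a subvariety $\P^{a_i}$ on which $D_i$ restricts to the hyperplane class and the other $D_k$ are trivial. For the bundle, take a fiber and the section given by the trivial summand. Write $H=\sum e_iD_i$. Restricting to these subvarieties shows $e_i>0$. Since products of the $D_i$ are non-negative on subvarieties, we get
\[
D_iH^{n-1}>0\qquad\text{and}\qquad D_1D_2H^{n-2}>0 .
\]

Let $e=\min e_i$. Lines in the $\P^{a_i}$ show that $\delta_1\le e$. By Theorem \ref{thm:obstruction} and the first inequality, for each $i$ there is a curve $C$ of degree $\delta_1$ with $D_iC\ge1$. Then $e_i\le HC\le e$. So $H=e\sum D_i$.

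Suppose that some $a_i\ge2$. A plane in $\P^{a_i}$ shows that $\delta_2\le e^2$. By Theorem \ref{thm:obstruction} and the second inequality, there is a surface $Y$ of degree $\delta_2$ with $D_1D_2Y\ge1$. But then $H^2Y\ge2e^2$, a contradiction.

Hence all $a_i$ equal $1$. A product is then the $e$-th re-embedding of the Segre variety $(\P^1)^s$. A bundle is then a Hirzebruch surface, and $D_1+D_2$ embeds it as $S(1,k_1+1)$.
\end{proof}

\begin{rem}
(i) Among Segre products with at least two factors, Murai's theorem thus covers all the positive cases. Among smooth rational normal scrolls of dimension at least two, the positive cases are exactly the surfaces $S(1,b)$.

(ii) Passing to initial ideals shows that every Hilbert function over a toric ring is attained by a monomial ideal. So the set of Hilbert functions does not depend on the field, and Theorem \ref{thm:classification} holds over every field.
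\end{rem}

For an arbitrary smooth toric variety, the case of divisors gives a test that can be read off from the polytope.

\begin{cor}\label{cor:polytope}
Let $X$ be a smooth projective toric variety of dimension $n\ge2$, embedded by the lattice points of a polytope $\Delta$. If its toric ring has the growth property, then $\Delta$ has a vertex $v$ such that all facets not containing $v$ have the same normalized volume. This volume divides the normalized volume of every facet.

Consequently, the number of rays of the ample cone that contain an embedding for which Macaulay's theorem holds is at most the number of torus fixed points of $X$.
\end{cor}
\begin{proof}
The degree of the invariant divisor $D_F$ of a facet $F$ is the normalized volume $\operatorname{Vol}F$. Every effective divisor is linearly equivalent to an effective invariant one. Hence a prime divisor of degree $\delta_{n-1}$ has the class of some $D_F$ with $\operatorname{Vol}F=\delta_{n-1}$.

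By Theorem \ref{thm:obstruction}, $H$ is $\Q$-linearly equivalent to $\sum a_FD_F$, where $a_F\ge0$, and $a_F=0$ whenever $\operatorname{Vol}F>\delta_{n-1}$. The $a_F$ are the lattice distances from a rational point of $\Delta$ to the facets. This point lies on all facets of non-minimal volume, so these facets have a common vertex $v$. The divisibility is Theorem \ref{thm:obstruction}(i).

The primitive normals $\nu_F$ satisfy $\sum_F(\operatorname{Vol}F)\,\nu_F=0$, and the normals at $v$ form a basis. So the fan and the cone of $v$ determine all facet volumes up to a common factor. By Minkowski's uniqueness theorem \cite{sch}, they determine $\Delta$ up to translation and dilation.
\end{proof}

Theorem \ref{thm:obstruction} does not use a torus action, and it applies equally to homogeneous varieties.

\begin{cor}\label{cor:flag}
If an embedding of a rational homogeneous variety $X$ has the growth property, then Schubert varieties of the same dimension have the same degree. In particular, the growth property fails for every embedding of a variety of partial flags in $\C^m$, except possibly for projective spaces, $\operatorname{Gr}(2,4)$, and the complete flags in $\C^3$.
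\end{cor}
\begin{proof}
Effective cycles are non-negative integer combinations of Schubert classes, and these classes form a basis that is self-dual up to a permutation \cite{bri}. So a $j$-dimensional subvariety of degree $\delta_j$ has the class of a single Schubert variety. The coefficient of a Schubert class in $H^{n-j}$ is the degree of the dual Schubert variety, and hence positive. By Theorem \ref{thm:obstruction}, every $j$-dimensional Schubert variety has degree $\delta_j$.

For a variety of partial flags, equality of the degrees of the Schubert curves means that $H$ is a multiple of the sum of the Schubert divisors. We compute degrees with respect to this sum.

A Grassmannian other than a projective space or $\operatorname{Gr}(2,4)$ has Schubert threefolds of degrees $1$ and $2$. They belong to the partitions $(3)$ or $(1,1,1)$, and $(2,1)$.

Now suppose that at least two nodes of the Dynkin diagram are marked. A marked node with an unmarked neighbor gives a Schubert plane. Two non-adjacent marked nodes give a quadric surface, and two adjacent marked nodes give a cubic scroll. Only one of these three situations may occur, which leaves the complete flags in $\C^3$.
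\end{proof}

\begin{rem}
We do not decide the cases $\operatorname{Gr}(2,4)$ and the complete flags in $\C^3$ here. Theorem \ref{thm:obstruction} is vacuous for curves, so it says nothing about the monomial curves studied in \cite{ghp,che}.
\end{rem}

\end{document}
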